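# A short proof of convergence for online estimation in McKean–Vlasov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharrock, Kantas, Parpas and Pavliotis proved convergence theorems for a continuous-time stochastic gradient estimator of the drift of a McKean–Vlasov equation or its particle system. We give a short proof based on one telescoping estimate. It uses no Poisson equation, no cycle of stopping times and no rate of convergence for empirical measures. It treats all their estimators at once, needs fewer hypotheses, and removes the dimension-dependent error term. Two counterexamples show where the printed large-$N$ statements need correction.

## 1. Previous work and what is new

The main result of Sharrock, Kantas, Parpas and Pavliotis [1] is the convergence of their online estimator $\theta_t$ based on $N$ observed paths. In the arXiv numbering, it consists of the following statements.

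- **Theorems 2.1, 3.1.** The gradient of the $N$-path objective at $\theta_t$ tends to zero almost surely.
- **Theorems 2.1\*, 3.1\*.** The gradient of the mean-field objective tends to zero in $L^1$ as $t,N\to\infty$.
- **Theorems 2.2, 3.2.** If the $N$-path objective is strongly concave, the mean square error is $O(\gamma_t)$, where $\gamma_t$ is the learning rate.
- **Theorems 2.2\*, 3.2\*.** If the mean-field objective is strongly concave, the mean square error is $O(\gamma_t+r_d(N))$. Here $r_1=N^{-1/4}$, $r_2=N^{-1/4}\sqrt{\log(1+N)}$, and $r_d=N^{-1/(2d)}$ in dimension $d\ge3$.

The offline results in [1] are separate and are not treated here.

The proof in [1] follows Sirignano and Spiliopoulos [2, 3] and occupies seventeen lemmas (4.1–4.5 and C.1–C.12). It uses the Pardoux–Veretennikov regularity theory for parameter-dependent Poisson equations [4], the stopping-time cycles of Bertsekas and Tsitsiklis [5], the Fournier–Guillin theorem [6], and a comparison theorem for SDEs. Later papers treat other estimators and hypotheses [7, 8], and recent analysis of the underlying algorithm still uses Poisson equations [9]. I know of no earlier proof of these theorems that avoids them.

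In discrete time, a known alternative is to compare the iterate with its value a lag $\tau$ earlier [10, 11]. This gives an error $\tau\gamma+e^{-\lambda\tau}$, which is at best of order $\gamma\log(1/\gamma)$. That bound yields neither convergence under $\int\gamma^2<\infty$ nor the rate $O(\gamma_t)$.

**The new proof** has two ingredients.

1. We telescope over the past increments of $\theta_t$ and give each increment its own lag (Lemma 3). This shows that the estimator and the current observation are nearly independent, with no logarithmic loss. The mean square rate and almost sure convergence both follow.
2. We observe the system through three randomly chosen particles. All estimates then take place in $\mathbb R^{3d}$ and are automatically uniform in $N$.

Apart from existence of solutions, we use only basic stochastic calculus. Condition E.2 of [1], third derivatives in $\theta$, and all conditions on $\gamma'$ are unnecessary. The error $r_d(N)$ improves to $N^{-1/2}$, and it disappears for large $N$.

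**Credit for ideas.** Lemma 1 is the classical synchronous coupling [12, 13], which we prove for completeness. Telescoping against a mixing bound is familiar from Rio's version of the Lindeberg method [14]. Three particles are used in [7] to design a cheaper estimator. The last step in the proof of (a) below is a continuous-time form of a known deterministic argument [5, 15].

## 2. The theorem

### Setting

Let $\theta_*\in\mathbb R^p$ be the true parameter. For $x,y\in\mathbb R^d$ put
$$\beta(\theta,x,y)=b(\theta,x)+\phi(\theta,x,y),\qquad g(\theta,x,y)=\beta(\theta,x,y)-\beta(\theta_*,x,y).$$
A subscript $*$ means evaluation at $\theta_*$, and $\nabla$ always differentiates in $\theta$.

The data $X_t=(x^1_t,\dots,x^N_t)$ start i.i.d. with law $\mu_0$ and solve
$$dx^i_t=\int\beta_*(x^i_t,y)\,\nu_t(dy)\,dt+dw^i_t .\tag{1}$$
The $w^i$ are independent Brownian motions, independent of $X_0$. In **Case I**, $\nu_t=\mu_t:=\operatorname{Law}(x^i_t)$. In **Case II**, $\nu_t=\frac1N\sum_j\delta_{x^j_t}$.

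Fix weights $a_i\ge0$ with $\sum_i a_i=1$ and a starting point $\theta_0\in\mathbb R^p$. The estimator is
$$d\theta_t=\gamma_t\sum_i a_i\,\nabla G^i_t(\theta_t)^{\top}\big(-G^i_t(\theta_t)\,dt+dw^i_t\big),\qquad G^i_t(\theta)=\frac1N\sum_j g(\theta,x^i_t,x^j_t).\tag{2}$$
The four estimators of [1] correspond to the two cases, with either $a_i\equiv1/N$ or all weight on one particle.

Let $\Pi_N$ be the invariant law of (1), which equals $\mu_\infty^{\otimes N}$ in Case I (Lemma 1). The objectives are
$$J_N(\theta)=\frac12\int\Big|\frac1N\sum_jg(\theta,x^1,x^j)\Big|^2d\Pi_N,\qquad J_\infty(\theta)=\frac12\int\Big|\int g(\theta,x,y)\,\mu_\infty(dy)\Big|^2\mu_\infty(dx).$$
Then $-J_N$ is the asymptotic log-likelihood in [1], as we check in §3.2, and $-J_\infty$ is its limiting contrast $\underline{\tilde{\mathcal L}}$.

### Hypotheses

Call a function $f(\theta,z)$ *regular* if there are $C,m$ such that, for all $\theta,z,z'$,
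$$|f(\theta,z)|\le C(1+|z|)^m,\qquad |f(\theta,z)-f(\theta,z')|\le C(1+|z|+|z'|)^m|z-z'|.\tag{3}$$

**(A)** The law $\mu_0$ has all moments. There are $\alpha,L\ge0$ with $\lambda:=\alpha-2L>0$ such that
$$\langle x-x',b_*(x)-b_*(x')\rangle\le-\alpha|x-x'|^2,\qquad |\phi_*(x,y)-\phi_*(x',y')|\le L(|x-x'|+|y-y'|).$$

**(R)** The function $\beta$ is $C^2$ in $\theta$, and $\beta_*$, $\nabla\beta$, $\nabla^2\beta$ are regular.

**(G)** The rate $\gamma:[0,\infty)\to(0,\infty)$ is non-increasing, with $\int_0^\infty\gamma_t\,dt=\infty$ and $\int_0^\infty\gamma_t^2\,dt<\infty$.

We also need one of two stability conditions.

**(S1)** The function $\beta$ is regular.

**(S2)** For some $R>0$, we have $\big\langle\theta,\nabla|\int g(\theta,x,y)\nu(dy)|^2\big\rangle\ge0$ whenever $|\theta|\ge R$, for all $x$ and all empirical measures $\nu$.

**Theorem.** *Assume (A), (R), (G), and either (S1) or (S2). The following hold in both cases, with $C$ and $N_0$ independent of $t$, $N$ and the weights.*

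**(a)** *For every $N$, $\nabla J_N(\theta_t)\to0$ almost surely and in every $L^m$, $m<\infty$.*

**(b)** $\displaystyle\limsup_{t\to\infty}\mathbb E|\nabla J_\infty(\theta_t)|\le CN^{-1/2}$.

**(c)** *Assume (S2). Suppose that, for some $\eta,K>0$ and all $t\ge0$,*
$$\int_0^t\gamma_s^2\Phi_{s,t}\,ds\le K\gamma_t,\qquad\text{where }\Phi_{s,t}=\exp\Big(-2\eta\int_s^t\gamma_r\,dr\Big).\tag{4}$$
*If $J_N$ is $\eta$-strongly convex, then*
$$\mathbb E|\theta_t-\theta_*|^2\le C\gamma_t .$$
*If instead $J_\infty$ is $\eta$-strongly convex, the same bound holds for $N\ge N_0$, and $\mathbb E|\theta_t-\theta_*|^2\le C(\gamma_t+N^{-1/2})$ for every $N$.*

**(d)** *Assume (S2), and that $\theta_*$ is the only critical point of $J_\infty$. Then $\theta_t\to\theta_*$ in every $L^m$, $m<\infty$, as $\min(t,N)\to\infty$.*

### Comparison with the statements in [1]

Conditions A.1, B.1 and B.2 of [1] give (A). Condition C.1 gives (R) and (S1), and G.1 gives (G). Condition E.1 gives (S2), and (4) is the first of the five requirements in G.2.

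Thus (a) gives Theorems 2.1 and 3.1, and (b) gives the main assertion of Theorems 2.1\* and 3.1\*. Part (c) gives Theorems 2.2, 3.2, 2.2\* and 3.2\*: take the first constant in their bounds to be $C$, and use $N^{-1/2}\le 2r_d(N)$.

Three points need care.

1. **Uniformity in $\theta$.** We read the polynomial growth in C.1 as uniform in $\theta$. It is used this way in [1, Lemma C.2], and the corresponding assumption in [7] says so explicitly. This makes the objectives bounded, which rules out strong convexity on $\mathbb R^p$. We therefore allow (S2) in place of (S1). The drift may then grow linearly in $\theta$, so (c) is not vacuous.

2. **Order of limits.** The proof of Theorems 2.1\* and 3.1\* in [1] sends $t\to\infty$ at fixed $N$. Part (b) uses this order, as does [8]. Read as an unrestricted joint limit, the assertion is false (Example 1).

3. **The true likelihood.** Those two theorems have a supplementary clause. It says that if $\theta_*$ is the only critical point of $J_\infty$, then $\mathbb E|\nabla\tilde{\mathcal L}(\theta_t)|\to0$, where $\tilde{\mathcal L}$ is the asymptotic log-likelihood of the nonlinear equation. This is false as printed (Example 2). Part (d) repairs it under (S2), provided $\nabla\tilde{\mathcal L}$ exists, has polynomial growth, and is continuous at the maximiser $\theta_*$.

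## 3. Proof

Constants $C,m$ may change from line to line, but never depend on times, on $N$ or on the weights. We write $\|\cdot\|_m$ for the $L^m$ norm and $W_2$ for the Wasserstein distance. Let $\mathcal F_t$ be generated by $X_0$ and the Brownian motions up to time $t$. Differential inequalities concern absolutely continuous functions and hold almost everywhere.

We use standard well-posedness. Suppose a drift is one-sided Lipschitz and polynomially locally Lipschitz in space, and $W_2$-Lipschitz in the law. Then the equation has a unique strong solution, and initial moments of order $m\ge2$ stay bounded on bounded time intervals [16]. This covers (1). Equation (2) has a unique global solution because its coefficients are locally Lipschitz and of linear growth in $\theta$, with bounds that are continuous adapted processes.

### 3.1 The data

**Lemma 1.**

1. *For each $m$, $\|x^i_t\|_m\le C$. The law of $X_t$ converges in $W_2$ to an exchangeable invariant law $\Pi_N$ with the same moment bounds. In Case I, $\Pi_N=\mu_\infty^{\otimes N}$.*
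2. *For each $s\ge0$ there is a stationary solution $(X^s_t)_{t\ge s}$ of (1), with marginal $\Pi_N$ and independent of $\mathcal F_s$, such that $\|x^i_t-x^{s,i}_t\|_2\le Ce^{-\lambda(t-s)}$.*
3. *If $X$ and $\bar X$ solve Cases II and I with the same initial values and noise, then $\|x^i_t-\bar x^i_t\|_2\le CN^{-1/2}$.*

*Proof.* By (A),
$$\langle x-x',\beta_*(x,y)-\beta_*(x',y')\rangle\le-(\alpha-L)|x-x'|^2+L|x-x'|\,|y-y'|.\tag{5}$$
The drift of $x^i$ is the average of $\beta_*(x^i,y)$ over a partner $y$ with the same law as $x^i$. The partner is an independent copy in Case I and a uniformly chosen particle in Case II. Take $x'=y'=0$ in (5). For even $m\ge2$, Itô's formula and the Hölder and Young inequalities give
$$\tfrac d{dt}\mathbb E|x^i_t|^m\le-m\lambda\,\mathbb E|x^i_t|^m+C(1+\mathbb E|x^i_t|^{m-1})\le-\lambda\,\mathbb E|x^i_t|^m+C .$$
This proves the moment bound.

Let $X,X'$ be two solutions of the same case with the same noise, and put $e_t=\frac1N\mathbb E|X_t-X'_t|^2$. Averaging (5) over $i$ and the partner, and using Cauchy–Schwarz, gives
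$$e_t'\le-2\lambda e_t .\tag{6}$$
Choosing $X_0'$ with the law of $X_r$ shows that $W_2(\operatorname{Law}X_t,\operatorname{Law}X_{t+r})\le C\sqrt N e^{-\lambda t}$. So the laws converge. The limit is invariant because, by (6), the evolution of laws is $W_2$-continuous. Exchangeability, the moment bounds and, in Case I, the product form pass to the limit.

For part 2, start $X^s$ at time $s$ from an independent sample of $\Pi_N$, and drive it by the increments of the $w^i$ after $s$. Apply (6). The pairs $(x^i_t,x^{s,i}_t)$ are exchangeable, so $e_t=\mathbb E|x^i_t-x^{s,i}_t|^2$.

For part 3, note that $\bar X$ solves the Case II equation up to the drift error
$$\xi^i_t=\frac1N\sum_j\Big(\phi_*(\bar x^i_t,\bar x^j_t)-\int\phi_*(\bar x^i_t,y)\,\mu_t(dy)\Big).$$
For $j\ne i$, the $j$th summand is centred given all particles other than $j$. The summands are therefore orthogonal, and $\mathbb E|\xi^i_t|^2\le C/N$. The computation behind (6) now gives
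$$e_t'\le-2\lambda e_t+C\sqrt{e_t/N}\le-\lambda e_t+C/N,\qquad e_0=0.$$
Hence $e_t\le C/N$. ∎

### 3.2 Three random particles

Choose indices $I_1,I_2,I_3$ independently of each other and of everything else. Let $I_1$ have law $(a_i)$, and let $I_2,I_3$ be uniform. Put
$$Z_t=(x^{I_1}_t,x^{I_2}_t,x^{I_3}_t),$$
and define $Z^s_t$ from $X^s_t$ with the same indices. Then $Z^s_t$ is independent of $\mathcal F_s$, and its law $\pi_N$ does not depend on $s$ or $t$. Set $\pi_\infty=\mu_\infty^{\otimes3}$. By Lemma 1, $Z_t$, $\pi_N$ and $\pi_\infty$ have uniformly bounded moments, and
$$\|Z_t-Z^s_t\|_2\le Ce^{-\lambda(t-s)},\qquad W_2(\pi_N,\pi_\infty)\le CN^{-1/2}.\tag{7}$$

To see the second bound, first replace $X$ by $\bar X$ using Lemma 1(3). Two indices coincide with probability at most $3/N$, independently of the data. On that event, replace the triple by a fresh sample of $\mu_t^{\otimes3}$. The result has law $\mu_t^{\otimes3}$ and lies within $CN^{-1/2}$ of $Z_t$ in $L^2$. Now let $t\to\infty$.

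For $z=(x,y,y')$ define
$$\ell(\theta,z)=\tfrac12\langle g(\theta,x,y),g(\theta,x,y')\rangle .$$
Expanding the squares gives
$$\tfrac12\sum_ia_i|G^i_t(\theta)|^2=\mathbb E[\ell(\theta,Z_t)\mid\mathcal F_t],\qquad J_N(\theta)=\int\ell(\theta,z)\,\pi_N(dz)\quad(N\le\infty).$$
Hence (2) reads
$$d\theta_t=-\gamma_th_t\,dt+dM_t,\qquad h_t=\mathbb E[\nabla\ell(\theta_t,Z_t)\mid\mathcal F_t],\qquad M_t=\int_0^t\gamma_s\sigma_s\,dw_s .$$
Here $w=(w^1,\dots,w^N)$ and $|\sigma_t|\le\sum_ia_i|\nabla G^i_t(\theta_t)|$. By (R), $\|\sigma_t\|_m\le C$ for each $m$.

We can now identify $-J_N$ with the objective of [1]. That objective is the limit of $t^{-1}\mathcal L_t(\theta)$, where
$$\mathcal L_t(\theta)=\sum_ia_i\int_0^t\Big(\langle G^i_s(\theta),dw^i_s\rangle-\tfrac12|G^i_s(\theta)|^2ds\Big).$$
For fixed $\theta$, the stochastic integral has variance $O(t)$. Put $H_t=\mathbb E[\ell(\theta,Z_t)\mid\mathcal F_t]-J_N(\theta)$. For $s\le t$, (7) gives
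$$\mathbb E[H_sH_t]=\mathbb E\big[H_s\big(\ell(\theta,Z_t)-\ell(\theta,Z^s_t)\big)\big]=O(e^{-\lambda(t-s)}).$$
So $t^{-1}\mathcal L_t(\theta)\to-J_N(\theta)$ in $L^2$.

### 3.3 The estimator moves slowly

Put $[\theta]=1+|\theta|$ if (S2) holds, and $[\theta]=1$ otherwise. Call $f$ *tame* if it satisfies (3) with $C[\theta]^m$ in place of $C$. Sums, products and $\pi_N$-averages of tame functions are tame, uniformly in $N$.

Integrating $\nabla\beta$ from $\theta_*$ to $\theta$ shows that $g/|\theta-\theta_*|$ is regular. Under (S1), $g$ itself is regular. In either case $\nabla^k\ell$ and $\nabla^kJ_N$ are tame for $k=0,1,2$. Moreover $\nabla\ell/|\theta-\theta_*|$ and $\nabla\ell/[\theta]$ are regular. So (7) and Cauchy–Schwarz give
$$|\nabla J_N(\theta)-\nabla J_\infty(\theta)|\le CN^{-1/2}\min\{[\theta],|\theta-\theta_*|\}.\tag{8}$$

**Lemma 2.** *The variable $\Theta=\sup_t[\theta_t]$ satisfies $\|\Theta\|_m\le C$ for each $m$. Also, $\|\theta_t-\theta_s\|_4\le C\gamma_s$ for $s\le t\le s+1$.*

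*Proof.* The first claim needs proof only under (S2). Let $\chi(\theta)$ be a smooth non-decreasing function of $|\theta|$ that vanishes for $|\theta|\le R$ and equals $|\theta|$ for large $|\theta|$. Its first two derivatives are bounded, and (S2) gives $\langle\nabla\chi(\theta_t),h_t\rangle\ge0$. By Itô's formula,
$$\chi(\theta_t)\le\chi(\theta_0)+\int_0^t\langle\nabla\chi(\theta_s),dM_s\rangle+C\int_0^\infty\gamma_s^2|\sigma_s|^2ds .$$
The last integral has bounded moments by Minkowski's inequality and (G). The Burkholder–Davis–Gundy inequality then bounds the moments of the supremum of the martingale.

It follows that $\|h_t\|_4\le C$. The same two inequalities give
$$\|\theta_t-\theta_s\|_4\le C\int_s^t\gamma_r\,dr+C\Big(\int_s^t\gamma_r^2\,dr\Big)^{1/2}\le C\gamma_s.\qquad∎$$

### 3.4 The key estimate

Define $\rho_t=\sum_{k=0}^{\lfloor t\rfloor}\gamma_ke^{-\lambda(t-k)}$. By (G),
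$$\gamma_t\le e^\lambda\rho_t,\qquad\rho_t\to0,\qquad\int_0^\infty\gamma_t\rho_t\,dt\le\frac1\lambda\sum_{k\ge0}\gamma_k^2<\infty .\tag{9}$$

**Lemma 3.** *Let $F(\theta,z)$ be $C^1$ in $\theta$, with $F$ and $\nabla F$ tame. Put $\bar F(\theta)=\int F(\theta,z)\,\pi_N(dz)$. Then*
$$|\mathbb EF(\theta_t,Z_t)-\mathbb E\bar F(\theta_t)|\le C\rho_t .$$

*Proof.* After subtracting $\bar F$, we may assume $\bar F=0$. Put $t_k=\min(k,t)$ and write
$$F(\theta_t,\cdot)=\sum_{k=0}^{\lceil t\rceil}D_k,\qquad D_0=F(\theta_0,\cdot),\qquad D_k=F(\theta_{t_k},\cdot)-F(\theta_{k-1},\cdot)\quad(k\ge1).$$
The random function $D_k$ is $\mathcal F_{t_k}$-measurable and has $\pi_N$-mean zero. The variable $Z^{t_k}_t$ has law $\pi_N$ and is independent of $\mathcal F_{t_k}$. Therefore $\mathbb ED_k(Z^{t_k}_t)=0$.

For $k\ge1$, integrating $\nabla F$ along the segment from $\theta_{k-1}$ to $\theta_{t_k}$ gives
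$$|D_k(Z_t)-D_k(Z^{t_k}_t)|\le C\Theta^m(1+|Z_t|+|Z^{t_k}_t|)^m\cdot|\theta_{t_k}-\theta_{k-1}|\cdot|Z_t-Z^{t_k}_t| .$$
Apply Hölder's inequality with exponents $4,4,2$, and then Lemma 2 and (7). This yields
$$|\mathbb ED_k(Z_t)|\le C\gamma_{k-1}e^{-\lambda(t-k)}.$$
Likewise, tameness of $F$ gives $|\mathbb ED_0(Z_t)|\le Ce^{-\lambda t}$. Sum over $k$. ∎

Now let $V(\theta)$ be $C^2$, with $V,\nabla V,\nabla^2V$ tame. Itô's formula and Lemma 2 give
$$\tfrac d{dt}\mathbb EV(\theta_t)=-\gamma_t\,\mathbb E\langle\nabla V(\theta_t),\nabla\ell(\theta_t,Z_t)\rangle+O(\gamma_t^2).$$
Apply Lemma 3 to $F=\langle\nabla V,\nabla\ell\rangle$ and use (9). We obtain
$$\boxed{\ \tfrac d{dt}\mathbb EV(\theta_t)\le-\gamma_t\,\mathbb E\langle\nabla V(\theta_t),\nabla J_N(\theta_t)\rangle+C\gamma_t\rho_t .\ }\tag{10}$$
The theorem follows from three choices of $V$.

### 3.5 Proof of (a) and (b)

Put $q_t=|\nabla J_N(\theta_t)|$. Take $V=J_N\ge0$ in (10) and integrate. By (9),
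$$\mathbb E\int_0^\infty\gamma_tq_t^2\,dt\le C .\tag{11}$$

By tameness, $|h_t|\le C\Theta^m\,\mathbb E[(1+|Z_t|)^m\mid\mathcal F_t]$ for some $m\ge1$. Lemma 3 with $F=|\nabla J_N(\theta)|^2(1+|z|)^m$ gives
$$\mathbb E\big[q_t^2(1+|Z_t|)^m\big]\le C\,\mathbb Eq_t^2+C\rho_t .$$
The right side is integrable against $\gamma_t\,dt$, by (9) and (11). Since $\Theta<\infty$ almost surely,
$$\int_0^\infty\gamma_tq_t^2(1+|h_t|)\,dt<\infty\quad\text{almost surely.}\tag{12}$$
The martingale $M_t$ also converges almost surely, because it is bounded in $L^2$.

Fix a path with these properties and fix $\varepsilon>0$. On the convex hull of the path, $|\nabla^2J_N|\le\Lambda:=C\Theta^m$. By (12) and $\int\gamma=\infty$, the closed set $\{r:q_r\le\varepsilon\}$ is unbounded. For large $t$, let $s=s(t)$ be its last point in $[0,t]$. Then $s(t)\to\infty$, and $q>\varepsilon$ on $(s,t]$. Therefore
$$q_t\le\varepsilon+\Lambda|\theta_t-\theta_s|\le\varepsilon+\Lambda\Big(\varepsilon^{-2}\int_s^\infty\gamma_rq_r^2|h_r|\,dr+|M_t-M_s|\Big)\longrightarrow\varepsilon .$$
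So $q_t\to0$ almost surely. Since $q_t\le C\Theta^m$, dominated convergence gives convergence of all moments. This proves (a).

By (8), $\mathbb E|\nabla J_\infty(\theta_t)|\le\mathbb Eq_t+CN^{-1/2}$. This proves (b). ∎

### 3.6 Proof of (c)

We first show that $\Phi_{0,t}+\rho_t\le C\gamma_t$. For $s\le t$, condition (4) gives
$$K\gamma_t\ge\gamma_s\Phi_{s,t}\int_0^s\gamma_r\Phi_{r,s}\,dr=\gamma_s\Phi_{s,t}\,\frac{1-\Phi_{0,s}}{2\eta}.$$
Hence $\gamma_s\Phi_{s,t}\le C\gamma_t$ for $1\le s\le t$. This extends to $0\le s\le t$, because $\gamma$ lies between $\gamma_1$ and $\gamma_0$ on $[0,1]$. In particular $\Phi_{0,t}\le C\gamma_t$. Cauchy–Schwarz gives $\Phi_{s,t}\ge e^{-C\sqrt{t-s}}$, so
$$\rho_t\le C\gamma_t\sum_{0\le k\le t}e^{C\sqrt{t-k}-\lambda(t-k)}\le C\gamma_t .$$

Take $V=|\theta-\theta_*|^2$ in (10), and put $u_t=\mathbb EV(\theta_t)$. Both $\nabla J_N$ and $\nabla J_\infty$ vanish at $\theta_*$. Strong convexity and (8) therefore give
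$$u_t'\le-2\eta\gamma_tu_t+\delta\gamma_tu_t+C\gamma_t^2 .$$
Here $\delta=0$ if $J_N$ is $\eta$-strongly convex, and $\delta=CN^{-1/2}$ if $J_\infty$ is. Integrating and using (4),
$$u_t\le C\gamma_t+\delta\int_0^t\gamma_s\Phi_{s,t}u_s\,ds .$$
By (4) again, the finite number $S_T=\sup_{t\le T}u_t/\gamma_t$ satisfies $S_T\le C+\delta KS_T$. Thus $u_t\le2C\gamma_t$ whenever $\delta K\le\frac12$. This covers $\delta=0$, and it covers all $N\ge N_0$ for a suitable $N_0$.

For $N<N_0$, Lemma 2 gives $u_t\le C\le C\sqrt{N_0}\,N^{-1/2}$. ∎

### 3.7 Proof of (d)

Fix $\varepsilon>0$. Since $J_\infty\le C|\theta-\theta_*|^2$, the set $\{J_\infty\ge\varepsilon[\theta]^3\}$ is compact and contains no critical point. So there is $c_\varepsilon>0$ such that, on all of $\mathbb R^p$,
$$|\nabla J_\infty|^2\ge c_\varepsilon\big(J_\infty-\varepsilon[\theta]^3\big).$$
Take $V=J_\infty$ in (10), and put $v_t=\mathbb EJ_\infty(\theta_t)\le C$. By (8) and Lemma 2,
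$$v_t'\le-c_\varepsilon\gamma_t(v_t-C\varepsilon)+C\gamma_t(\rho_t+N^{-1/2}),$$
with $C$ independent of $\varepsilon$. Choose $T$ so that the last term is at most $c_\varepsilon\gamma_t\varepsilon$ for $t,N\ge T$. For such $t$ and $N$,
$$v_t\le(C+1)\varepsilon+C\exp\Big(-c_\varepsilon\int_T^t\gamma_s\,ds\Big).$$
Hence $v_t\to0$ as $\min(t,N)\to\infty$.

Every zero of $J_\infty\ge0$ is a critical point, so $J_\infty$ is bounded away from zero on each compact set that avoids $\theta_*$. By Lemma 2 the variables $\theta_t$ are tight, so $\theta_t\to\theta_*$ in probability. The moment bounds of Lemma 2 upgrade this to every $L^m$. ∎

## 4. Two counterexamples

This section justifies points 2 and 3 of §2. It is not used in the proof.

Both examples have $\theta_*=0$ and
$$b(\theta,x)=-x+P(\theta),\qquad\phi(\theta,x,y)=Ay .$$
Here $\|A\|\le\frac13$, $P(0)=0$, and $P$ and all its derivatives are bounded. We take $\mu_0=\delta_0$ and $\gamma_t=c/(1+t)$. Conditions A.1, B.1, B.2, C.1 and G.1 of [1] all hold. In both cases $J_N=J_\infty=J:=\frac12|P|^2$, and
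$$d\theta_t=-\gamma_t\nabla J(\theta_t)\,dt+\gamma_t\nabla P(\theta_t)^\top\sum_ia_i\,dw^i_t .$$

### Example 1: the unrestricted joint limit can fail

Take $p=1$, $d=2$, $A=0$, $c=1$, $a_i=1/N$, and
$$P(\theta)=(\cos\theta-1,\ \sin\theta),\qquad\theta_0=\pi .$$
Then $J=1-\cos\theta$. With $\tau=1+t$, the process $y_t=\theta_t-\pi$ solves
$$dy_t=\tau^{-1}\sin y_t\,dt+\tau^{-1}N^{-1/2}d\tilde w_t,\qquad y_0=0,$$
for a scalar Brownian motion $\tilde w$.

Put $e_k=\mathbb Ey_t^k$. Itô's formula and $y^2-y^4/6\le y\sin y\le y^2$ give
$$\frac1{N\tau^4}-\frac{e_4}{3\tau^3}\le\Big(\frac{e_2}{\tau^2}\Big)'\le\frac1{N\tau^4},\qquad\Big(\frac{e_4}{\tau^4}\Big)'\le\frac{6e_2}{N\tau^6}.$$
Integrating, we find successively
$$e_2\le\frac{\tau^2}{3N},\qquad e_4\le\frac{2\tau^4}{3N^2},\qquad e_2\ge\frac{\tau^2(1-\tau^{-3})}{3N}-\frac{\tau^4}{9N^2}.$$
Now $|\nabla J(\theta_t)|\ge\sin^2y_t\ge y_t^2-y_t^4/3$. At $t_N=\sqrt{N/2}-1$ this gives
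$$\liminf_{N\to\infty}\mathbb E|\nabla J_\infty(\theta_{t_N})|\ge\frac1{12}.$$

The joint limit does always hold after averaging in time. Indeed, (8) and (11) give, for all $t>0$ and all $N$,
$$\frac{\int_0^t\gamma_s\,\mathbb E|\nabla J_\infty(\theta_s)|^2ds}{\int_0^t\gamma_s\,ds}\le\frac C{\int_0^t\gamma_s\,ds}+\frac CN .$$

### Example 2: a unique critical point is not enough

Let $\mu^\theta_\infty$ be the invariant law of the nonlinear equation with parameter $\theta$. The asymptotic log-likelihood of that equation is
$$\tilde{\mathcal L}(\theta)=-\frac12\int\Big|\int\beta(\theta,x,y)\,\mu^\theta_\infty(dy)-\int\beta_*(x,y)\,\mu_\infty(dy)\Big|^2\mu_\infty(dx).$$
In our family, $\mu_\infty^\theta$ has mean $(I-A)^{-1}P(\theta)$, so $\tilde{\mathcal L}=-\frac12|(I-A)^{-1}P|^2$.

Take $\theta=(u,v)\in\mathbb R^2$, state space $\mathbb C^2=\mathbb R^4$, and $A(y_1,y_2)=(y_1/3,0)$. Put
$$Q=e^{\tanh u+6\mathrm i\tanh v}-1,\qquad P=(Q\cos\psi,\ Q\sin\psi),\qquad\psi=\frac\pi4+\frac u2 .$$
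Then
$$J=\tfrac12|Q|^2,\qquad\tilde{\mathcal L}=-\tfrac18(13-5\sin u)\,J .$$
The map $Q:\mathbb R^2\to\mathbb C$ is a local diffeomorphism. It vanishes only at $0$, because $6<2\pi$. So $0$ is the only critical point of $J$.

Since $|e^{6\mathrm i}-1|<\frac13$, we can choose $\theta_0=(0,v_0)$ with $6\tanh v_0>\pi$ and $|Q(\theta_0)|<\frac13$. Let $U$ be the component of $\{|Q|<\frac12\}$ that contains $\theta_0$. It does not meet the line $6\tanh v=\pi$, on which $|Q|>1$. So on $U$ we have $6\tanh v\in(\pi,6)$, and therefore $|Q|\ge|\sin6|>\frac14$. On $U$ we also have $|e^{\tanh u}-1|<\frac12$, which forces $|u|<1$.

By Itô's formula, $J(\theta_t)$ is at most $J(\theta_0)+Cc^2$ plus a martingale of variance at most $Cc^2$, with $C$ independent of $c$. Choose $c$ small. Doob's inequality shows that, with probability at least $\frac12$, we have $J(\theta_t)<\frac18$ for all $t$. On this event $\theta_t$ never leaves $U$.

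By (a), $\nabla J(\theta_t)\to0$ almost surely. Also
$$\partial_u\tilde{\mathcal L}=\tfrac58J\cos u-\tfrac18(13-5\sin u)\,\partial_uJ .$$
Fatou's lemma now gives
$$\liminf_{t\to\infty}\mathbb E|\nabla\tilde{\mathcal L}(\theta_t)|\ge\frac12\cdot\frac58\cdot\frac{\cos1}{32}>0$$
for every $N$ and all weights.

## References

[1] L. Sharrock, N. Kantas, P. Parpas, G. A. Pavliotis, *Parameter estimation for the McKean–Vlasov stochastic differential equation*, arXiv:2106.13751. Journal version: *Online parameter estimation for the McKean–Vlasov stochastic differential equation*, Stochastic Process. Appl. 162 (2023), 481–546.

[2] J. Sirignano, K. Spiliopoulos, *Stochastic gradient descent in continuous time*, SIAM J. Financial Math. 8 (2017).

[3] J. Sirignano, K. Spiliopoulos, *Stochastic gradient descent in continuous time: a central limit theorem*, Stochastic Systems 10 (2020).

[4] E. Pardoux, A. Yu. Veretennikov, *On the Poisson equation and diffusion approximation*, I and II, Ann. Probab. 29 (2001) and 31 (2003).

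[5] D. P. Bertsekas, J. N. Tsitsiklis, *Gradient convergence in gradient methods with errors*, SIAM J. Optim. 10 (2000), 627–642.

[6] N. Fournier, A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields 162 (2015).

[7] L. Sharrock, N. Kantas, G. A. Pavliotis, *Efficient online learning in interacting particle systems*, arXiv:2602.20875.

[8] L. Sharrock, N. Kantas, G. A. Pavliotis, *Recursive maximum likelihood estimation for interacting particle systems using virtual particles*, arXiv:2605.00786.

[9] S. Bourguin, S. S. Dhama, K. Spiliopoulos, *Quantitative fluctuation analysis for continuous-time stochastic gradient descent via Malliavin calculus*, arXiv:2603.07149.

[10] J. C. Duchi, A. Agarwal, M. Johansson, M. I. Jordan, *Ergodic mirror descent*, SIAM J. Optim. 22 (2012).

[11] D. Sarkar, A. Chakrabartty, V. Aggarwal, *High-probability PL-SGD with Markovian noise: optimal mixing and tail dependence*, arXiv:2606.26316.

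[12] A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.

[13] F. Malrieu, *Logarithmic Sobolev inequalities for some nonlinear PDE's*, Stochastic Process. Appl. 95 (2001).

[14] E. Rio, *About the Lindeberg method for strongly mixing sequences*, ESAIM Probab. Stat. 1, 35–61.

[15] F. Orabona, *Almost sure convergence of SGD on smooth non-convex functions*, blog post, 2020.

[16] G. dos Reis, W. Salkeld, J. Tugaut, *Freidlin–Wentzell LDP in path space for McKean–Vlasov equations and the functional iterated logarithm law*, Ann. Appl. Probab. 29 (2019).
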